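\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The higher-order NLS equation on a finite interval]{A short proof of well-posedness for the higher-order nonlinear Schr\"odinger equation on a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayo, Mantzavinos and \"Ozsar{\i} proved that the third-order nonlinear Schr\"odinger equation on a finite interval, with a power nonlinearity and nonhomogeneous boundary conditions, is locally well-posed in $H^s$ for $0\le s\le 2$, $s\neq\frac12,\frac32$. We give a short proof of their high- and low-regularity theorems, including the critical power, and of the underlying linear estimates. The linear problem is reduced to the Airy equation. Its boundary layers are averages of dilates of free waves, so their Sobolev and Strichartz bounds follow from those on the line by Minkowski's inequality. No half-line theory is needed. A gain of one derivative on the forcing makes the nonlinear estimate for $s>\frac12$ elementary and weakens the hypothesis on the power.
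\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the higher-order nonlinear Schr\"odinger (HNLS) equation, a model for ultrashort optical pulses \cite{KH}, on the interval $I=(0,\ell)$:
\begin{equation}\label{hnls}
\begin{aligned}
&iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^{\lambda-1}u,\quad x\in I,\ 0<t<T,\\
&u(x,0)=u_0(x),\qquad u(0,t)=g_0(t),\quad u(\ell,t)=h_0(t),\quad u_x(\ell,t)=h_1(t).
\end{aligned}
\end{equation}
Here $\beta>0$, $\alpha,\delta\in\R$, $\kappa\in\C$ and $\lambda>1$. Local well-posedness was proved by Mayo, Mantzavinos and \"Ozsar{\i} \cite{MMO}. Our purpose is to give a much shorter proof.

Throughout, $0\le s\le2$ and $s\ne\frac12,\frac32$. Sobolev spaces $H^s$ and Bessel potential spaces $H^{s,p}$ on an interval are restrictions of those on $\R$, with the quotient norm. Mixed norms such as $L^q_tH^{s,p}_x$ are taken over $(0,T)$ and $I$ unless stated otherwise. Write
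\[
Bw=(w(0),w(\ell),w'(\ell)),\qquad b=(g_0,h_0,h_1),\qquad
\cB^s_T=H^{\frac{s+1}3}(0,T)\times H^{\frac{s+1}3}(0,T)\times H^{\frac s3}(0,T).
\]
The data space $\cD^s_T$ is the closed subspace of pairs $d=(u_0,b)\in H^s(I)\times\cB^s_T$ that satisfy
\[
g_0(0)=u_0(0),\ \ h_0(0)=u_0(\ell)\quad\text{if }s>\tfrac12,\qquad h_1(0)=u_0'(\ell)\quad\text{if }s>\tfrac32 .
\]
Its norm is the sum of the four norms involved. A pair $(q,p)$ is \emph{admissible} if $2\le q,p\le\infty$ and $\frac3q+\frac1p=\frac12$. For such a pair we set
\[
X^s_T=C_tH^s_x\cap L^2_tH^{s+1}_x,\qquad Y^s_T=X^s_T\cap L^q_tH^{s,p}_x,
\]
each normed by the maximum of the norms. For $s>\frac12$ we always take $(q,p)=(\infty,2)$, so that $Y^s_T=X^s_T$.

A \emph{solution} of \eqref{hnls} is a function $u\in C_tL^2_x$ with $u(\cdot,0)=u_0$, for which the right-hand side lies in $L^1_tL^2_x$, the equation holds in distributions, and
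\[
B\int_0^T\theta(t)u(\cdot,t)\,dt=\int_0^T\theta(t)b(t)\,dt\quad\text{for all }\theta\in C_c^\infty(0,T).
\]
The equation puts the integral on the left in $H^3(I)$, so this condition makes sense. The same definition applies to linear problems. It includes classical solutions and their limits.

The following are Theorems 1.1 and 1.2 of \cite{MMO}. As there, the constants in the lifespan conditions are those of the linear and nonlinear estimates: $c(s,p,T)$ comes from Theorem \ref{t:lin} and $c(s,\lambda)$ from Lemma~\ref{l:non}.

\begin{theorem}[High regularity]\label{t:high}
Let $\frac12<s\le2$, $s\ne\frac32$. Assume $\lambda>1$ if $s\le1$, and $\lambda\ge2$ if $s>1$. If $d\in\cD^s_T$ and
\begin{equation}\label{life-high}
|\kappa|\,c(s,\lambda)\,[2c(s,2,T)]^\lambda\,\sqrt T\,\norm d_{\cD^s_T}^{\lambda-1}<1,
\end{equation}
then \eqref{hnls} has a solution with $\norm u_{X^s_T}\le2c(s,2,T)\norm d_{\cD^s_T}$. It is the only solution in $C_tH^s_x$, and the map $d\mapsto u\in X^s_T$ is locally Lipschitz.
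\end{theorem}

\begin{theorem}[Low regularity]\label{t:low}
Let $0\le s<\frac12$ and $2\le\lambda\le\frac{7-2s}{1-2s}$, and take the admissible pair
\begin{equation}\label{qp}
q=\frac{6\lambda}{(1-2s)(\lambda-1)},\qquad p=\frac{2\lambda}{1+2(\lambda-1)s}.
\end{equation}
If $d\in\cD^s_T$ and
\begin{equation}\label{life-low}
|\kappa|\,c(s,\lambda)\,[2c(s,p,T)]^\lambda\,T^{\frac{7-\lambda+2s(\lambda-1)}6}\norm d_{\cD^s_T}^{\lambda-1}<1,
\end{equation}
then \eqref{hnls} has a solution with $\norm u_{Y^s_T}\le2c(s,p,T)\norm d_{\cD^s_T}$. It is the only solution in $C_tH^s_x\cap L^q_tH^{s,p}_x$, and the map $d\mapsto u\in Y^s_T$ is locally Lipschitz.
\end{theorem}

The conditions on $\lambda$ in \cite[Theorem 1.1]{MMO} force $\lambda\ge2$ when $s>1$, so Theorem \ref{t:high} covers all the powers allowed there. It adds some, such as $\lambda=2$ for $s\ge1$. Both lifespan conditions hold for small $T$, except at the critical power $\lambda=\frac{7-2s}{1-2s}$, where \eqref{life-low} is a smallness condition on the data.

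Both theorems rest on one estimate for the forced linear problem
\begin{equation}\label{hls}
iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=f,\qquad u(\cdot,0)=u_0,\qquad Bu=b.
\end{equation}
Put $m=1$ if $s\le1$ and $m=2$ if $s>1$, so that $m-1\le s\le m$. Let
\[
N^s_T=L^2_tH^{m-1}_x\quad\text{if }s>\tfrac12,\qquad N^s_T=L^1_tH^s_x\quad\text{if }s<\tfrac12 .
\]

\begin{theorem}[Linear estimates]\label{t:lin}
For $d\in\cD^s_T$ and $f\in N^s_T$, problem \eqref{hls} has a unique solution $u=S[d;f]$, and
\begin{equation}\label{lin}
\norm u_{Y^s_T}\le c(s,p,T)\big(\norm d_{\cD^s_T}+\norm f_{N^s_T}\big).
\end{equation}
For $s<\frac12$ this holds for every admissible pair. The constant is nondecreasing in $T$; it also depends on $\alpha,\beta,\delta,\ell$.
\end{theorem}

This contains \cite[Theorem 1.3]{MMO}, which requires $f\in L^2_tH^s_x$ when $s>\frac12$.

The proof in \cite{MMO} applies the unified transform to the full dispersion relation. This leads to branch cuts and to nine contours whose geometry depends on the sign of $\alpha^2+3\beta\delta$. The solution is split into seven pieces, which are estimated using the half-line theory of \cite{AMO1}, further time estimates on the half-line, and a van der Corput and duality argument for the boundary Strichartz estimate. The case $\beta<0$ on the half-line is treated by the same method in \cite{AMO2}. Three observations allow us to avoid these steps.
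\begin{enumerate}
\item[(i)] A change of phase removes $u_{xx}$, and the remaining term $u_x$ is a Volterra perturbation. Only the Airy equation has to be solved, and its characteristic roots are rotations of one another.
\item[(ii)] Each boundary layer is an average of dilates of a free Airy wave. One short lemma therefore gives the Sobolev, smoothing and Strichartz bounds for all initial and boundary contributions.
\item[(iii)] The forcing gains a derivative. For $s>\frac12$ the nonlinearity is then needed only in $L^2$ or $H^1$, and the inhomogeneous linear estimate only at these two integer levels.
\end{enumerate}

The ingredients have precedents. The change of phase is standard for HNLS on the line. The Laplace transform representation on an interval is due to Bona, Sun and Zhang \cite{BSZ}, who solved the Korteweg--de Vries equation in the spaces $X^s_T$. Capistrano-Filho, Sun and Zhang \cite{CSZ} use it for the Airy equation and treat $u_x$ as a forcing. The averaging identity in (ii) appears, for the Schr\"odinger equation, in Erdo\u gan and Tzirakis \cite[proof of Lemma 3.2]{ET}, where it gives a time-trace estimate; here we use it to transfer the Strichartz estimates. The smoothing effects go back to Kato \cite{Kato} and to Kenig, Ponce and Vega \cite{KPV1,KPV2}. For HNLS on an interval, Faminskii and Martynov \cite{FM} and Faminskii \cite{Fam} obtained linear estimates in $X^0_T$, with a gain of one derivative on the forcing. These reach $\lambda\le5$ at $s=0$, whereas Theorem \ref{t:low} reaches $\lambda\le7$. None of these results on boundary value problems is assumed below.

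Apart from Sobolev embedding and other textbook material, we quote four facts about functions on the line.
\begin{enumerate}
\item[(F1)] For admissible $(q,p)$, $\norm{e^{-t\partial_x^3}\phi}_{L^q(\R;H^{s,p}(\R))}\lesssim\norm\phi_{H^s(\R)}$. See \cite{KPV1}, or \cite[Theorem 1.2]{KT} with decay rate $\frac13$.
\item[(F2)] For $1\le p\le\infty$, $\norm\phi_{H^{s,p}(\R)}\simeq\norm\phi_{L^p}+\norm{|\partial_x|^s\phi}_{L^p}$ \cite[Ch.~V, \S3.2, Lemma 2]{St2}. Hence, for $y\ne0$,
\[
\norm{\phi(y\,\cdot)}_{H^{s,p}(\R)}\lesssim|y|^{-1/p}(1+|y|^s)\norm\phi_{H^{s,p}(\R)}.
\]
\item[(F3)] Let $0\le r\le1$, $r\ne\frac12$, and $g\in H^r(\R)$, with $g(0)=0$ if $r>\frac12$. Then $\norm{\mathbf 1_{(0,\infty)}g}_{H^r}\lesssim\norm g_{H^r}$, and $\mathbf 1_{(0,\infty)}g$ is a limit in $H^r(\R)$ of functions in $C_c^\infty(0,\infty)$ \cite[Ch.~1, \S11]{LM}.
\item[(F4)] For $0<s<1$ let $D\phi(x)=\big(\int_\R|\phi(x)-\phi(y)|^2|x-y|^{-1-2s}dy\big)^{1/2}$. For $2\le p<\infty$ one has $\norm\phi_{H^{s,p}(\R)}\simeq\norm\phi_{L^p}+\norm{D\phi}_{L^p}$ \cite{St1}.
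\end{enumerate}

\noindent\textbf{Structure.} Section \ref{s:red} solves the Airy equation with boundary data only. Section \ref{s:dec} adds the initial datum, the forcing and the first-order term, and proves Theorem \ref{t:lin}. Section \ref{s:non} proves Theorems \ref{t:high} and \ref{t:low} together.

\section{Linear estimates for the Airy equation on a finite interval}\label{s:red}

In this section and the next, implicit constants may depend on $T$.

\subsection{Normalization and uniqueness}
Let $a=\frac{\alpha}{3\beta}$ and $\omega=\beta a^3-\alpha a^2-\delta a$. Substituting $u(x,t)=e^{i(ax+\omega t)}v(x,\beta t)$ in \eqref{hls} and renaming the unknown and the data, we obtain
\begin{equation}\label{norm}
u_t+Pu=f,\qquad u(\cdot,0)=u_0,\qquad Bu=b,\qquad P=\partial_x^3+\gamma\partial_x,\quad\gamma=\frac{\alpha^2+3\beta\delta}{3\beta^2}\in\R.
\end{equation}
The data are rescaled in time and multiplied by phases, after $h_1$ is replaced by $h_1-iah_0$. This preserves the compatibility conditions and all our spaces. In particular, multiplication by $e^{iax}$ is bounded on $H^{s,p}$ even for $p=\infty$, since the symbol $(1+(k+a)^2)^{s/2}(1+k^2)^{-s/2}-1$ lies in $H^1(\R)$ and so has an integrable kernel. It therefore suffices to prove \eqref{lin} for \eqref{norm}.

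A function $u\in C_tL^2_x$ solves \eqref{norm} if and only if $U(t)=\int_0^tu(t')\,dt'$ lies in $H^3(I)$ and satisfies
\begin{equation}\label{int}
u(t)-u_0+PU(t)=\int_0^tf\,dt',\qquad BU(t)=\int_0^tb\,dt',\qquad0\le t\le T.
\end{equation}
For one direction, let the test function $\theta$ tend to $\mathbf 1_{(0,t)}$ and use $\norm w_{H^3}\lesssim\norm w_{L^2}+\norm{Pw}_{L^2}$. For the other, differentiate in $t$. The same inequality shows that a limit of solutions in $C_tL^2_x$ is a solution, provided the forcing converges in $L^1_tL^2_x$ and the boundary data in $L^1$. This justifies the density arguments below.

If $u_0$, $b$ and $f$ vanish, then $U\in C^1_tL^2_x\cap C_tH^3_x$ satisfies $U_t+PU=0$ and $BU=0$. Integration by parts gives $\frac d{dt}\norm U_{L^2}^2=-|U_x(0,t)|^2\le0$, so $U=0$. Thus \emph{solutions of \eqref{norm} are unique}, for any $\gamma\in\R$ and any $T$.

\subsection{Waves and boundary layers}
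The next lemma treats free waves ($\eta=1$) and boundary layers ($\eta\ne1$) together.

\begin{lemma}\label{l:mode}
Let $\eta^3=1$ and $x_0\in\{0,\ell\}$, and let $\Lambda$ be $[1,\infty)$ or $(-\infty,-1]$. Suppose that $e_k(x)=e^{i\eta k(x-x_0)}$ satisfies $|e_k(x)|\le1$ for $x\in I$ and $k\in\Lambda$. Then
\[
v(x,t)=\int_\Lambda e^{ik^3t}e_k(x)\,\varphi(k)\,dk\qquad\text{satisfies}\qquad\norm v_{Y^s_T}\lesssim\norm{|k|^s\varphi}_{L^2(\Lambda)}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $\varphi$ has compact support, so that $v$ is smooth. We have $\norm{e_k}_{H^\sigma(I)}\lesssim|k|^\sigma$ for $\sigma=0$ and $\sigma=3$, hence for $0\le\sigma\le3$. The substitution $\tau=k^3$ and Plancherel's theorem in $t$ give
\begin{equation}\label{planch}
\norm v_{L^2(\R;H^{s+1}(I))}^2=2\pi\int_\Lambda\norm{e_k}_{H^{s+1}(I)}^2|\varphi(k)|^2\frac{dk}{3k^2}\lesssim\norm{|k|^s\varphi}_{L^2}^2 .
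\end{equation}

It remains to bound $v$ in $L^q_tH^{s,p}_x$ for every admissible pair, since $(\infty,2)$ gives the norm of $C_tH^s_x$. By (F1), the free wave $V(x,t)=\int_\Lambda e^{ikx+ik^3t}\varphi(k)\,dk$ satisfies this bound on the whole line. If $\eta=1$, then $v(x,t)=V(x-x_0,t)$ and we are done.

If $\eta\ne1$, then $\xi=k(x-x_0)$ stays in a fixed half-line, on which $e^{i\eta\xi}$ decays exponentially. Choose a Schwartz function $\psi$ that equals $e^{i\eta\xi}$ on this half-line. Inserting $e_k(x)=\frac1{2\pi}\int\widehat\psi(y)e^{iky(x-x_0)}dy$ in the definition of $v$, we find
\[
v(x,t)=\frac1{2\pi}\int_\R\widehat\psi(y)\,V\big(y(x-x_0),t\big)\,dy,\qquad x\in I.
\]
The right-hand side is defined for all $x\in\R$. By Minkowski's inequality and (F2),
\[
\norm v_{L^q_tH^{s,p}_x}\lesssim\norm V_{L^q(\R;H^{s,p}(\R))}\int_\R|\widehat\psi(y)|\,|y|^{-1/p}(1+|y|^s)\,dy,
\]
and the last integral converges because $p\ge2$.
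\end{proof}

\subsection{The reduced problem}
For $z\ne0$ with $\Re z\ge0$, let $\rho=z^{1/3}$ with $|\arg\rho|\le\frac\pi6$, and put $\zeta=e^{i\pi/3}$. The roots of $r^3+z=0$ are $-\rho$, $r_+=\zeta\rho$ and $r_-=\bar\zeta\rho$, and
\begin{equation}\label{roots}
\Re\rho\ge\tfrac{\sqrt3}2|\rho|,\qquad\Re r_\pm\ge0.
\end{equation}
We write $\widetilde g(z)=\int_0^\infty e^{-zt}g(t)\,dt$ for the Laplace transform.

\begin{lemma}\label{l:bdry}
If $(0,b)\in\cD^s_T$, then the problem
\[
v_t+v_{xxx}=0,\qquad v(\cdot,0)=0,\qquad Bv=b
\]
has a solution $v=\cR b$, and $\norm{\cR b}_{Y^s_T}\lesssim\norm b_{\cB^s_T}$.
\end{lemma}

\begin{proof}
The exponents $\frac{s+1}3$ and $\frac s3$ lie in $[0,1]\setminus\{\frac12\}$. By (F3) it suffices to take $b\in C_c^\infty(0,\infty)^3$ and to bound $v$ by the corresponding Sobolev norms of $b$ on $\R$.

For $\Re z\ge0$ and $c\in\C^3$, consider the problem
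\begin{equation}\label{ode}
w'''+zw=0\ \text{ on }I,\qquad Bw=c.
\end{equation}
If $c=0$, multiplication by $x\bar w$ and integration by parts give
\[
\Re z\int_Ix|w|^2dx+\frac32\int_I|w'|^2dx=0,
\]
so $w=0$. The differential equation has a fundamental system that is entire in $z$. Hence \eqref{ode} has a unique solution $w=E(z)c$, and $E(z):\C^3\to H^3(I)$ is holomorphic in a neighborhood of $\{\Re z\ge0\}$.

For $z\ne0$, write
\begin{equation}\label{modes}
E(z)c=A_0e^{-\rho x}+A_+e^{r_+(x-\ell)}+A_-e^{r_-(x-\ell)}.
\end{equation}
By \eqref{roots}, the three exponentials have modulus at most $1$ on $I$. The boundary conditions read
\[
\begin{pmatrix}1&e^{-r_+\ell}&e^{-r_-\ell}\\ e^{-\rho\ell}&1&1\\-e^{-\rho\ell}&\zeta&\bar\zeta\end{pmatrix}
\begin{pmatrix}A_0\\A_+\\A_-\end{pmatrix}=\begin{pmatrix}c_1\\c_2\\c_3/\rho\end{pmatrix}.
\]
All entries have modulus at most $1$. Expansion along the first column shows that the determinant is $\bar\zeta-\zeta+O(e^{-\ell\Re\rho})$. So there is $R\ge1$ such that
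\begin{equation}\label{coef}
|A_0|+|A_+|+|A_-|\lesssim|c_1|+|c_2|+|z|^{-1/3}|c_3|\qquad\text{for }\Re z\ge0,\ |z|\ge R^3.
\end{equation}
In particular $E(z)$ grows at most polynomially in the closed half-plane, where $\widetilde b(z)$ decays faster than any power. Therefore
\[
v(\cdot,t)=\frac1{2\pi}\int_\R e^{i\tau t}E(i\tau)\,\widetilde b(i\tau)\,d\tau
\]
is a smooth solution of the Airy equation. Fourier inversion gives $Bv=b$. Closing the contour in the right half-plane gives $v(\cdot,0)=0$.

The contribution of $|\tau|\le R^3$ is bounded in $C_tH^3_x\subset Y^s_T$ by a multiple of $\norm b_{L^2}$. In the rest, put $\tau=k^3$ and use \eqref{modes} with $c=\widetilde b(ik^3)$. On each of the half-lines $\pm k\ge R$, each root equals $i\eta k$ for a fixed cube root of unity $\eta$. We thus obtain six integrals of the form in Lemma \ref{l:mode}, with $\varphi=\frac3{2\pi}k^2A_j\mathbf 1_{|k|\ge R}$ and $j\in\{0,+,-\}$. By \eqref{coef},
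\[
\norm{|k|^s\varphi}_{L^2}^2\lesssim\int_{|\tau|\ge R^3}|\tau|^{\frac{2(s+1)}3}|A_j|^2d\tau\lesssim\norm{g_0}_{H^{\frac{s+1}3}(\R)}^2+\norm{h_0}_{H^{\frac{s+1}3}(\R)}^2+\norm{h_1}_{H^{\frac s3}(\R)}^2 .\qedhere
\]
\end{proof}

\section{Linear decomposition}\label{s:dec}

\subsection{Two Cauchy problems}
The initial datum and the forcing are handled on the whole line.

\begin{lemma}\label{l:cauchy}
\textup{(a)} For $u_0\in H^s(I)$ there is a solution $V$ of $V_t+V_{xxx}=0$ on $I\times(0,T)$ with $V(\cdot,0)=u_0$, such that $(u_0,BV)\in\cD^s_T$ and
\[
\norm V_{Y^s_T}+\norm{BV}_{\cB^s_T}\lesssim\norm{u_0}_{H^s(I)}.
\]
\textup{(b)} For $m\in\{1,2\}$ and $f\in L^2_tH^{m-1}_x$ there is a solution $Z$ of $Z_t+Z_{xxx}=f$ on $I\times(0,T)$ with $Z(\cdot,0)=0$, such that $(0,BZ)\in\cD^m_T$ and
\[
\norm Z_{X^m_T}+\norm{BZ}_{\cB^m_T}\lesssim\norm f_{L^2_tH^{m-1}_x}.
\]
\end{lemma}

\begin{proof}
In both parts we argue by density. The compatibility conditions are evident for the smooth data used, and they pass to the limit because the data spaces are closed.

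(a) Extend $u_0$ to $\phi\in H^s(\R)$, which we may take to be a Schwartz function, and let $V=e^{-t\partial_x^3}\phi$. Every derivative of the part of $V$ with frequencies $|k|\le1$ is bounded pointwise by a multiple of $\norm\phi_{L^2}$. The remaining part $V_1$ is bounded in $Y^s_T$ by Lemma \ref{l:mode} with $\eta=1$. As in \eqref{planch}, for every $x$ and $j=0,1$,
\[
\norm{\partial_x^jV_1(x,\cdot)}_{H^{\frac{s+1-j}3}(\R)}^2\lesssim\int_{|k|\ge1}|k|^{2(s+1-j)}k^{2j}|\widehat\phi(k)|^2\frac{dk}{k^2}\lesssim\norm\phi_{H^s}^2 .
\]

(b) Let $I'=(-1,\ell+1)$ and extend $f$ boundedly to $L^2(0,T;H_0^{m-1}(I'))$. We may assume that $f\in C_c^\infty(I'\times(0,T))$. Let $Z(t)=\int_0^te^{-(t-t')\partial_x^3}f(t')\,dt'$, which vanishes for $t\le0$.

For $\Re z=1$, the function $\widetilde Z(\cdot,z)$ is the unique $L^2(\R)$ solution of $w'''+zw=\widetilde f$. Hence $\widetilde Z=G*\widetilde f$, where
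\[
G(x)=\frac{e^{-\rho x}}{3\rho^2}\quad(x>0),\qquad G(x)=-\frac{e^{r_+x}}{3r_+^2}-\frac{e^{r_-x}}{3r_-^2}\quad(x<0).
\]
Indeed, $G$ decays at both ends, and the jumps of $G,G',G''$ at $0$ are $0,0,1$. By \eqref{roots}, $|G^{(j)}|\le|\rho|^{j-2}$ for $j=0,1,2$. Put $m-1$ derivatives on $\widetilde f$, which is supported in $I'$, and the others on $G$. This gives
\begin{equation}\label{green}
\sup_x|\partial_x^j\widetilde Z(x,z)|\lesssim|z|^{-\frac{m+1-j}3}\norm{\widetilde f(\cdot,z)}_{H^{m-1}}
\end{equation}
for $m-1\le j\le m+1$. The only missing case is $m=2$, $j=0$. It follows from the case $j=3$, because $z\widetilde Z=\widetilde f-\partial_x^3\widetilde Z$ and $H^1\subset L^\infty$. Plancherel's theorem on the line $\Re z=1$ turns \eqref{green} into
\[
\sup_x\norm{e^{-t}\partial_x^jZ(x,\cdot)}_{H^{\frac{m+1-j}3}(\R)}\lesssim\norm f_{L^2_tH^{m-1}_x},\qquad0\le j\le m+1.
\]
This bounds $BZ$ in $\cB^m_T$ and $Z$ in $L^2(0,T;H^{m+1}(I'))$. Finally, $\norm{Z(t)}_{L^2(\R)}\le\int_0^T\norm f_{L^2(\R)}dt'$, and the energy identity on the line reads
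\[
\norm{\partial_x^mZ(t)}_{L^2(\R)}^2=-2\Re\int_0^t\!\int_{I'}\partial_x^{m-1}f\;\overline{\partial_x^{m+1}Z}\,dx\,dt'.
\]
The Cauchy--Schwarz inequality now gives the bound in $C_tH^m_x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lin}}
Uniqueness has already been shown. We construct the solution of \eqref{norm}.

\smallskip
\noindent\textbf{The Airy equation.} Given $d=(u_0,b)\in\cD^s_T$ and $f\in L^2_tH^{m-1}_x$, set
\[
v=V+\cR(b-BV),\qquad Kf=Z-\cR(BZ).
\]
Then $v$ solves the Airy equation with data $d$ and no forcing, and $Kf$ solves it with zero data and forcing $f$. Lemma \ref{l:cauchy} and Lemma \ref{l:bdry}, the latter at the levels $s$ and $m$, give
\[
\norm v_{Y^s_T}\lesssim\norm d_{\cD^s_T},\qquad\norm{Kf}_{X^m_T}\lesssim\norm f_{L^2_tH^{m-1}_x}.
\]
By uniqueness, $K$ is linear, and $Kf=K(\mathbf 1_{(0,t)}f)$ on $[0,t]$.

\smallskip
\noindent\textbf{The first-order term.} Let $Lw=-\gamma Kw_x$. By the last observation there is a constant $C$ such that
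\[
\norm{Lw}_{X^m_t}^2\le C\int_0^t\norm{w(t')}_{H^m}^2dt'\le C\int_0^t\norm w_{X^m_{t'}}^2dt',\qquad0<t\le T.
\]
By induction $\norm{L^n}^2\le(CT)^n/n!$, so $1-L$ is invertible on $X^m_T$. Since $v_x\in L^2_tH^s_x\subset L^2_tH^{m-1}_x$, we may define
\[
w=(1-L)^{-1}K(f-\gamma v_x),\qquad u=v+w.
\]
Then $w=K(f-\gamma u_x)$, so $u$ solves \eqref{norm}. Moreover $X^m_T\subset Y^s_T$, because $s\le m$ and, when $s<\frac12$, $H^1\subset H^{s,p}$ for all $2\le p\le\infty$. Thus
\begin{equation}\label{L2force}
\norm u_{Y^s_T}\lesssim\norm d_{\cD^s_T}+\norm f_{L^2_tH^{m-1}_x}.
\end{equation}
This is \eqref{lin} if $s>\frac12$ or $f=0$.

\smallskip
\noindent\textbf{Integrable forcing.} Let $s<\frac12$ and $f\in L^1_tH^s_x$. By linearity we may assume $d=0$. There are no compatibility conditions, so \eqref{L2force} provides, for every $\phi\in H^s(I)$, a solution $W(t)\phi$ with data $(\phi,0)$ and no forcing. Set
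\[
u(t)=\int_0^tW(t-t')f(t')\,dt'.
\]
Since $W$ is strongly continuous on $H^s(I)$, we have $u\in C_tH^s_x$. Minkowski's inequality and \eqref{L2force} give $\norm u_{Y^s_T}\lesssim\norm f_{L^1_tH^s_x}$. By Fubini's theorem, $U(t)=\int_0^t\int_0^{t-t'}W(\sigma)f(t')\,d\sigma\,dt'$. Applying \eqref{int} to the inner integral gives $BU(t)=0$ and $PU(t)=\int_0^tf\,dt'-u(t)$. Hence $u$ is a solution.

\smallskip
\noindent\textbf{The constant.} Let $c(s,p,T)$ be the best constant in \eqref{lin}. Data on a shorter time interval extend to $(0,T)$ with the same quotient norm, and the forcing extends by zero. So $c(s,p,T)$ is nondecreasing in $T$. \qed

\section{Nonlinear theory}\label{s:non}

Let $F(u)=|u|^{\lambda-1}u$. In the setting of Theorem \ref{t:high}, take $(q,p)=(\infty,2)$ and $\vartheta=\frac12$. In that of Theorem~\ref{t:low}, take $(q,p)$ from \eqref{qp} and
\[
\vartheta=1-\frac\lambda q=\frac{7-\lambda+2s(\lambda-1)}6\ge0 .
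\]
For a time interval $J$, write $\norm u_J$ for the norm of $L^q(J;H^{s,p}(I))$, and $N^s(J)$ for the forcing space over $J$.

\subsection{The nonlinear estimate}
For $s<\frac12$, estimates of the following kind are well known for the Schr\"odinger equation; compare \cite{CFH}. We include a proof.

\begin{lemma}\label{l:non}
Under the hypotheses on $s$ and $\lambda$ of either theorem,
\[
\norm{F(u)-F(v)}_{N^s(J)}\le c(s,\lambda)|J|^\vartheta\big(\norm u_J^{\lambda-1}+\norm v_J^{\lambda-1}\big)\norm{u-v}_J .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality in time, it suffices to prove the fixed-time estimate
\begin{equation}\label{fixed}
\norm{F(u)-F(v)}_{H^\sigma}\lesssim\big(\norm u_{H^{s,p}}+\norm v_{H^{s,p}}\big)^{\lambda-1}\norm{u-v}_{H^{s,p}},
\end{equation}
where $\sigma=m-1$ if $s>\frac12$ and $\sigma=s$ if $s<\frac12$. Regard $F$ as a $C^1$ map on $\R^2$. Its derivative satisfies
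\begin{equation}\label{dF}
|F'(\xi)|\lesssim|\xi|^{\lambda-1},\qquad\text{and, if }\lambda\ge2,\quad|F'(\xi)-F'(\xi')|\lesssim(|\xi|+|\xi'|)^{\lambda-2}|\xi-\xi'|.
\end{equation}
Put $w=u-v$, $M=|u|+|v|$ and $h=F(u)-F(v)$. Then $h=Aw$, where $A=\int_0^1F'(v+\nu w)\,d\nu$ and $|A|\lesssim M^{\lambda-1}$.

\smallskip
\noindent\textbf{High regularity.} Here $H^s\subset L^\infty$, so the bound $|h|\lesssim M^{\lambda-1}|w|$ gives \eqref{fixed} with $\sigma=0$. If $s>1$, then $\lambda\ge2$ and $h_x=F'(u)w_x+(F'(u)-F'(v))v_x$. Hence
\[
\norm{h_x}_{L^2}\lesssim\norm M_{L^\infty}^{\lambda-1}\norm{w_x}_{L^2}+\norm M_{L^\infty}^{\lambda-2}\norm w_{L^\infty}\norm{v_x}_{L^2},
\]
which gives \eqref{fixed} with $\sigma=1$.

\smallskip
\noindent\textbf{Low regularity.} Extend $v$ and $w$ to $\R$ with at most twice their norms, and extend $u$ as $v+w$. Define $r$ by $\frac1r=\frac1p-s=\frac{1-2s}{2\lambda}$. Then $H^{s,p}\subset L^r$ and $\frac{\lambda-1}r+\frac1p=\frac12$. So $\norm h_{L^2}\lesssim\norm M_{L^r}^{\lambda-1}\norm w_{L^p}$, which settles the case $s=0$.

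Let $s>0$. The double integral $\norm{Dh}_{L^2}^2$ is symmetric in $x$ and $y$, so it suffices to integrate over the region $M(y)\le M(x)$. There \eqref{dF} gives
\begin{align*}
|h(x)-h(y)|&\le|A(y)|\,|w(x)-w(y)|+|A(x)-A(y)|\,|w(x)|\\
&\lesssim M(x)^{\lambda-1}|w(x)-w(y)|+M(x)^{\lambda-2}|w(x)|\big(|u(x)-u(y)|+|v(x)-v(y)|\big).
\end{align*}
Integrating first in $y$ and then using H\"older's inequality in $x$, we obtain
\[
\norm{Dh}_{L^2}\lesssim\norm M_{L^r}^{\lambda-1}\norm{Dw}_{L^p}+\norm M_{L^r}^{\lambda-2}\norm w_{L^r}\big(\norm{Du}_{L^p}+\norm{Dv}_{L^p}\big).
\]
Now \eqref{fixed} follows from (F4).
\end{proof}

\begin{remark}
For small powers the gain of a derivative is more than a convenience. The analogue of \eqref{fixed} with $\sigma=s$, used in \cite[Lemma 4.1]{MMO}, fails for $s=1$ and $1<\lambda<\frac32$, although these values are allowed there. Indeed, take $u=x+\varepsilon$ and $v=x$. Then $\norm{u-v}_{H^1}\simeq\varepsilon$, while $h_x\ge\lambda(2^{\lambda-1}-1)\varepsilon^{\lambda-1}$ on $(0,\varepsilon)$, so that $\norm h_{H^1}\gtrsim\varepsilon^{\lambda-1/2}$. Our proof shows that the conclusion of \cite[Theorem 1.1]{MMO} holds in this range too.
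\end{remark}

\subsection{Proof of Theorems \ref{t:high} and \ref{t:low}}
Write $c=c(s,p,T)$, $Y=Y^s_T$ and $\norm d=\norm d_{\cD^s_T}$. Put
\[
\mu(R)=|\kappa|\,c(s,\lambda)\,(2c)^\lambda\,T^\vartheta R^{\lambda-1},\qquad\Phi_d(u)=S[d;\kappa F(u)].
\]
The hypothesis \eqref{life-high} or \eqref{life-low} says that $\mu(\norm d)<1$. By Theorem \ref{t:lin} and Lemma \ref{l:non}, for all $d,d'\in\cD^s_T$,
\begin{equation}\label{contr}
\norm{\Phi_d(u)-\Phi_{d'}(v)}_Y\le c\norm{d-d'}+\mu(R)\norm{u-v}_Y\qquad\text{if }\norm u_Y,\norm v_Y\le2cR.
\end{equation}

\smallskip
\noindent\textbf{Existence.} Take $R=\norm d$. If $\norm u_Y\le2cR$, the same two results, with $v=0$ in Lemma \ref{l:non}, give
\[
\norm{\Phi_d(u)}_Y\le cR+\tfrac12\mu(R)\norm u_Y\le2cR.
\]
So $\Phi_d$ maps the closed ball of radius $2cR$ into itself, and by \eqref{contr} it is a contraction there. Its fixed point solves \eqref{hnls} and obeys the stated bound.

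\smallskip
\noindent\textbf{Lipschitz dependence.} Choose $R>\norm d$ with $\mu(R)<1$. If $u'$ and $u''$ are the solutions just constructed for data $d'$ and $d''$ of norm at most $R$, then \eqref{contr} gives
\[
\norm{u'-u''}_Y\le\frac c{1-\mu(R)}\norm{d'-d''}.
\]

\smallskip
\noindent\textbf{Uniqueness.} Let $u,v\in C_tH^s_x\cap L^q_tH^{s,p}_x$ be solutions with the same data. For $s>\frac12$ this space is simply $C_tH^s_x$. By Lemma \ref{l:non}, $F(u)$ and $F(v)$ lie in $N^s_T$, so linear uniqueness gives $u-v=S[0;\kappa(F(u)-F(v))]$.

Let $t_0$ be the largest time such that $u=v$ on $[0,t_0]$. Suppose that $t_0<T$, and let $J=(t_0,t_0+\varepsilon)\subset(0,T)$. The forcing vanishes before $t_0$, so Theorem \ref{t:lin} on $(0,t_0+\varepsilon)$ and Lemma \ref{l:non} yield
\[
\norm{u-v}_J\le|\kappa|\,c\,c(s,\lambda)\,\varepsilon^\vartheta\big(\norm u_J^{\lambda-1}+\norm v_J^{\lambda-1}\big)\norm{u-v}_J .
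\]
The factor in front of $\norm{u-v}_J$ tends to $0$ with $\varepsilon$. This is clear if $\vartheta>0$. If $\vartheta=0$, then $q<\infty$, and so $\norm u_J,\norm v_J\to0$. Thus $u=v$ on $J$ for small $\varepsilon$, contrary to the choice of $t_0$. \qed

\end{document}
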